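\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{informal}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\round}{\mathrm{round}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Otil}{\widetilde{O}}

\title{Linear Systems in Linear Space by Chinese Remaindering}
\author{Claude}
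\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Liu, Nguyen and Yang. It states that an $n\times n$ integer system $\A\xx=\bb$, with matrix entries bounded by $U$ and right-hand entries bounded by $U^n$, can be solved to entry-wise relative error $\eps$ in $\Otil(n^2\log(1/\eps)\cdot\nnz(\A))$ bit operations and $O(n\log(nU))$ bits of working space, whatever its condition number.

The original proof rests on Wiedemann's algorithm, an exact determinant computation, and a low-space variant of $p$-adic lifting. Ours needs none of the three. It runs the Lanczos recurrence modulo random primes and finds the leading bits of every entry by a binary search on the Chinese remainder formula.
\end{abstract}

\section{Introduction}

The exact solution of an $n\times n$ integer linear system can occupy $\Omega(n^2)$ bits even when the matrix is sparse and has small entries. Modulo a small prime the solution occupies only $n$ words, and it can be found in linear space with $O(n\cdot\nnz)$ field operations, where $\nnz$ counts the nonzero entries of the matrix~\cite{Wie86}. Since $O(n)$ primes determine the rational solution, the natural target for a linear-space solver is $\Otil(n^2\cdot\nnz)$ time.

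Liu, Nguyen and Yang~\cite{LNY25} reached this target. They first consider Chinese remaindering and set it aside: the residues of all entries do not fit in memory together, and handling one entry at a time costs an extra factor of $n$. They instead compute $\det(\A)$ exactly and redesign Dixon's $p$-adic lifting~\cite{Dix82} so that its long residual vector is never stored. We return to the approach they set aside.
\begin{center}
\textit{Can Chinese remaindering alone give linear space without losing a factor of $n$?}
\end{center}
It can. An entry needs only $O(\log n)$ passes over its residues, and a few words of memory, to find its sign and leading bits. All entries can share these passes.

\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{LNY25}, with all of its guarantees.

\begin{informal}[Theorem~\ref{thm:main}, Informal]
Let $\A\in\Z^{n\times n}$ and $\bb\in\Z^n$ have entries of magnitude at most $U$ and $U^n$, respectively. With high probability, in $\Otil(n^2\log(1/\eps)\cdot\nnz)$ bit operations and $O(n\log(nU))$ bits of space, one can decide whether $\A$ is singular and, if it is not, approximate every entry of $\A^{-1}\bb$ within a factor $e^{\eps}$.
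\end{informal}

The proof consists of two deterministic lemmas and one union bound. They replace the parts of the original proof as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.2\linewidth}p{0.38\linewidth}p{0.32\linewidth}}
\hline
Task & In~\cite{LNY25} & Here\\
\hline
Solving modulo $p$ & Berlekamp--Massey, an analysis of random projections, and a reduction to finding kernel vectors & Gram--Schmidt, as a three-term recurrence (Lemma~\ref{lem:lanczos})\\
Common denominator & $\det(\A)$, by a separate algorithm using the random preconditioner of~\cite{CEK02} & A by-product of the same recurrence\\
Signs and leading bits & $p$-adic lifting with a carry vector and two floating-point accumulators & Binary search on one fixed-point sum (Lemma~\ref{lem:bits})\\
\hline
\end{tabular}
\end{center}

Beyond undergraduate algebra, we use only Chebyshev's bound and the Miller--Rabin test, both for choosing primes. The primes are the only random choice, and schoolbook arithmetic suffices throughout.

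\subsection{Related Work}

\paragraph{Linear system solvers.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{LNY25}. We keep two of its ideas: clearing denominators so that each entry needs only a short approximation of an integer, and processing the entries in blocks when $\eps$ is small. Kelner~\cite{Kel26} recently gave a simple solver that runs in $\Otil(n\cdot\nnz\cdot\log(\kappa/\eps))$ bit operations for condition number $\kappa$ and short entries. Its space bound is $\Otil(n^2\log(\kappa/\eps))$ and it controls the residual norm, so it does not give Theorem~\ref{thm:main}.

\paragraph{Krylov methods modulo a prime.}
Lemma~\ref{lem:lanczos} assembles classical material. The recurrence is due to Lanczos~\cite{Lan50}, and Eberly and Kaltofen~\cite{EK97} analyze its breakdown over finite fields through Hankel determinants. Wiedemann~\cite{Wie86} reads the solution off the minimal polynomial of the right-hand side. Dumas, Saunders and Villard~\cite{DSV01} compute the integer minimal polynomial of a Gram matrix, and its trailing coefficient, modulo primes.

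\paragraph{Residue number systems.}
The fractional form of the Chinese Remainder Theorem is well known; see Bernstein~\cite{Ber95}. It underlies the log-space conversion from residues to binary~\cite{HAB02}, which may reread the residues polynomially often. The work closest to Lemma~\ref{lem:bits} is that of Br\"onnimann, Emiris, Pan and Pion~\cite{BEPP99}, who find the sign of an integer by evaluating this formula with fewer and fewer moduli. Our condition on the primes is the one behind early termination of Chinese remaindering~\cite{Emi98,BEPP99,DSV01}; see also~\cite{DGR10}. Our contribution is to combine these two ideas into a procedure with few passes, and to observe that this makes lifting unnecessary.

\subsection{Paper Organization}

Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:ff} computes the residues of the solution. Section~\ref{sec:Q} turns them into leading bits and proves the theorem.

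\section{Technical Overview}\label{sec:overview}

For this overview, let $U$ and $1/\eps$ be polynomial in $n$. The solution has the form $\yy/D$, where $D$ and the entries of $\yy$ are integers of $\Otil(n)$ bits. For almost every prime $p$ of polynomial size, the Lanczos recurrence gives all $n+1$ of them modulo $p$ in $\Otil(n\cdot\nnz)$ time. Take $m=O(n)$ primes $p_1,\dots,p_m$ and put $M_k=p_1\cdots p_k$. A \emph{pass} produces the residues prime by prime and forgets them as it goes. It costs $\Otil(n^2\cdot\nnz)$, so we can afford polylogarithmically many. Let $z$ be one of the $n+1$ integers.

\paragraph{The first attempt: using all the primes.}
Modulo $1$, the number $z/M_m$ is a sum of $m$ fractions, one for each residue. One pass therefore estimates it to additive error $1/\mathrm{poly}(n)$ with a single short accumulator. This gives the leading bits of $z$ only if $|z|$ is within a polynomial factor of $M_m$.

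\paragraph{The second attempt: dropping primes one at a time.}
If the estimate is close to $0$, then $z$ is small enough that we can drop $p_m$ and try again, as in~\cite{BEPP99}. Eventually $M_k$ is only slightly larger than $|z|$, and the leading bits appear. This can take $m$ passes. Jumping ahead seems unsafe, because $z/M_k$ might be close to a \emph{nonzero} integer, and then $z$ looks small although it is large.

\paragraph{Our approach: binary search with random primes.}
Suppose $z/M_k$ is very close to an integer $q\ne0$. Then the integer nearest to $z/M_{k-1}$ is $qp_k$. That integer was fixed before $p_k$ was drawn, so a random $p_k$ is unlikely to divide it. Hence, with high probability, $z/M_k$ looks small only when it is small, and we can find the right $k$ by binary search. The $n+1$ searches probe different values of $k$, but they read the same passes.

\section{Preliminaries}\label{sec:prelim}

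\subsection{Notations and Computational Model}

We write $[m]=\{1,\dots,m\}$, $\ee_i$ for the $i$-th standard basis vector, $\|\cdot\|$ for the Euclidean and spectral norms, and $\round(x)$ for the integer nearest to $x$, with ties rounded up. The matrix $\A\in\Z^{n\times n}$ has entries in $[-U,U]$ for an integer $U\ge1$. Throughout,
\[
\B:=\A^\top\A,\qquad V:=(2nU)^4,\qquad H:=V^n .
\]

The model is that of~\cite{LNY25}: a RAM with read-only input and write-only output, charged for bit operations and bits of working space.\footnote{We do not charge for the $O(\log\log(1/\eps))$ bits that count the requested digits as they are printed. These fit in the space bound anyway unless $1/\eps$ is more than doubly exponential in $n\log(nU)$. In that regime our algorithm, like that of~\cite{LNY25}, finds each entry as an exact fraction, which it could print with no such counter.}
The matrix is given as a list of its $\nnz\ge n$ nonzero entries, so two scans of the list multiply a vector by $\B$. An $L$-bit floating point is a number $a\cdot2^{h}$ with $L$-bit integers $a$ and $h$. The notation $\Otil$ hides factors $\log^{O(1)}(nU\log(1/\eps))$, and logarithms inside asymptotic bounds are taken to be at least $1$.

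\subsection{Chinese Remainder Theorem}

For distinct primes $p_1,\dots,p_m$, we write $M_k:=p_1\cdots p_k$ and $M_0:=1$. For every $z\in\Z$ and $k\in[m]$,
\begin{equation}\label{eq:crt}
\frac{z}{M_k}\equiv\sum_{j=1}^{k}\frac{a_j}{p_j}\pmod 1,
\qquad\text{where } a_j:=z\cdot(M_k/p_j)^{-1}\bmod p_j .
\end{equation}
Indeed, each of $p_1,\dots,p_k$ divides $z-\sum_j a_jM_k/p_j$, and so $M_k$ does too.

\subsection{Prime Sampling}

By Chebyshev's bound, there are $\Omega(P/\log P)$ primes up to $P$. On integers up to $P$, the Miller--Rabin test~\cite{Rab80} takes $\log^{O(1)}P$ time and $O(\log P)$ space, accepts every prime, and accepts a composite with probability at most $1/4$. Rejection sampling, with $O(\log^2P)$ candidates per prime and $O(\log P)$ tests per candidate, gives the following standard fact.

\begin{fact}\label{fact:primes}
Let $P=V^C$ for a large enough integer constant $C$, and let $m\le P$. The interval $(V,P]$ contains at least $\sqrt P$ primes. Up to total variation distance $1/P$, one can sample $m$ of them independently and uniformly in $m\log^{O(1)}P$ time and $O(m\log P)$ space.
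\end{fact}

\section{Finite Field Linear Algebra by the Lanczos Recurrence}\label{sec:ff}

The next lemma writes the solution of $\B\xx=\ww$ as a ratio of integers whose residues are cheap to compute. The integers do not depend on the prime.

\begin{lemma}\label{lem:lanczos}
For every $\ww\in\Z^n$ with $\|\ww\|\le\sqrt H$, there are $D_\ww\in\Z$, $\yy_\ww\in\Z^n$ and an integer $1\le G_\ww\le H^{2n^2}$ with the following properties.
\begin{itemize}
\item $\B\yy_\ww=D_\ww\ww$ and $|D_\ww|,\|\yy_\ww\|\le H$. If $\A$ is invertible, then $D_\ww\ne0$.
\item For every prime $p\nmid G_\ww$, the algorithm $\textsc{Lanczos}(\A,\ww,p)$ returns $(D_\ww,\yy_\ww)\bmod p$ after at most $n$ rounds. It uses $O(n\cdot\nnz)$ field operations and stores $O(n)$ field elements.
\end{itemize}
\end{lemma}

\begin{algorithm}[ht]
\caption{\textsc{Lanczos}}
\DontPrintSemicolon
\KwIn{$\A$, a prime $p$, and $\ww\bmod p$. All arithmetic is in $\F_p$.}
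\KwOut{$(D_\ww,\yy_\ww)\bmod p$.}
$(\vv_{-1},f_{-1},s_{-1})\gets(\mathbf 0,0,1)$,\quad $(\vv_0,f_0)\gets(\ww,1)$,\quad $k\gets0$\;
\While{$s_k:=\vv_k^\top\vv_k$ is nonzero}{
  $\alpha\gets\vv_k^\top\B\vv_k/s_k$,\quad $\beta\gets s_k/s_{k-1}$\;
  $\vv_{k+1}\gets\B\vv_k-\alpha\vv_k-\beta\vv_{k-1}$,\quad $f_{k+1}\gets Xf_k-\alpha f_k-\beta f_{k-1}$,\quad $k\gets k+1$\;
}
Write $f_k(X)=D-Xg(X)$ and \Return $(D,\ g(\B)\ww)$\;
\end{algorithm}

\begin{proof}
\textbf{The integers.}
Let $f\in\Q[X]$ be the monic polynomial of least degree with $f(\B)\ww=\mathbf 0$, and let $d$ be its degree. It divides the characteristic polynomial of $\B$. So $d\le n$, the coefficients of $f$ are integers by Gauss's lemma, and the roots of $f$ are eigenvalues of $\B$. Write $f(X)=D_\ww-Xg(X)$ and put $\yy_\ww:=g(\B)\ww$. Then $\B\yy_\ww=D_\ww\ww$. If $\A$ is invertible, then $0$ is not an eigenvalue of $\B$, so $D_\ww=f(0)\neq0$.

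Let $\Lambda:=(nU)^2\ge\|\B\|$. The coefficient of $X^i$ in $f$ has magnitude at most $\binom di\Lambda^{d-i}$. Hence $|D_\ww|$ and $\|g(\B)\|$ are at most $(2\Lambda)^n\le\sqrt H$, and $\|\yy_\ww\|\le H$.

\textbf{The run over $\Q$.}
Let $\vv_0,\dots,\vv_d$ be the unnormalized Gram--Schmidt vectors of $\ww,\B\ww,\dots,\B^d\ww$, and let $s_k=\|\vv_k\|^2$. By the choice of $d$, we have $s_k>0$ for $k<d$ and $\vv_d=\mathbf 0$. For $k<d$,
\[
\B\vv_k\in\vv_{k+1}+\mathrm{span}(\vv_0,\dots,\vv_k),
\]
so $\vv_{k+1}$ is $\B\vv_k$ minus its projections on $\vv_0,\dots,\vv_k$. The same inclusion shows that $\vv_j^\top\B\vv_k=(\B\vv_j)^\top\vv_k$ equals $s_k$ for $j=k-1$ and vanishes for $j<k-1$. Thus the algorithm, if run over $\Q$, computes exactly these vectors and stops at $k=d$. By induction $f_k$ is monic of degree $k$ and $f_k(\B)\ww=\vv_k$. So $f_d=f$, and the output is $(D_\ww,\yy_\ww)$.

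\textbf{The run over $\F_p$.}
For $0\le k\le d$, the product $\Gamma_k:=s_0\cdots s_{k-1}$ is the Gram determinant of the integer vectors $\ww,\dots,\B^{k-1}\ww$, so it is a positive integer. Put $G_\ww:=\Gamma_1\cdots\Gamma_d$. Since $s_k\le\|\B^k\ww\|^2\le H^2$, we have $G_\ww\le H^{2n^2}$. The rational run divides only by $1$ and by the numbers $s_k=\Gamma_{k+1}/\Gamma_k$ with $k<d$. If $p\nmid G_\ww$, these are defined and nonzero modulo $p$. The run over $\F_p$ is then the step-by-step reduction of the rational run, and it also stops at $k=d$.

\textbf{Performance.}
A round costs $O(\nnz)$ operations and needs only the last two vectors and polynomials. Horner's rule evaluates $g(\B)\ww$ with at most $n$ further products by $\B$.
\end{proof}

\section{Linear System Solving over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

We can now state the theorem in full.

\begin{theorem}[Liu, Nguyen and Yang~\cite{LNY25}]\label{thm:main}
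Fix a constant $c>0$. There is a randomized algorithm \textsc{Solve} that takes $\eps\in(0,1)$, a matrix $\A\in\Z^{n\times n}$ with $\nnz\ge n$ nonzero entries, all in $[-U,U]$, and a vector $\bb\in\Z^n$ with entries in $[-U^n,U^n]$, and has the following guarantees.
\begin{itemize}
\item For singular $\A$, it reports \texttt{SINGULAR} with probability at least $1-n^{-c}$.
\item For invertible $\A$, with probability at least $1-n^{-c}$ it prints $O(\log(nU/\eps))$-bit floating points $\widehat x_1,\dots,\widehat x_n$ such that each $\widehat x_i$ equals $(\A^{-1}\bb)_i$ times a factor in $[e^{-\eps},e^{\eps}]$.
\item It takes $\Otil(n^2\log(1/\eps)\cdot\nnz)$ bit operations and $O(n\log(nU))$ bits of working space.
\end{itemize}
\end{theorem}

\subsection{Computing Leading Bits from Residues}

Call a sequence of distinct primes $p_1,\dots,p_m$ \emph{good for} an integer $z$ if there is no $k\in[m]$ for which $\round(z/M_{k-1})$ is a nonzero multiple of $p_k$.

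\begin{lemma}\label{lem:bits}
Let $p_1,\dots,p_m\le P$ be good for $z$, let $M_m\ge 8P|z|$, and let $\ell\ge1$. Then \textsc{LeadingBits} returns a pair $(k,\phi)$ with
\[
|M_k\phi-z|\le2^{-\ell}|z| .
\]
It makes $O(\log m)$ passes over $z\bmod p_1,\dots,z\bmod p_m$ and spends $(m+\ell)\log^{O(1)}P$ bit operations per residue read. Apart from the list of primes, it stores $O(\ell+\log P)$ bits.
\end{lemma}

\begin{algorithm}[ht]
\caption{\textsc{LeadingBits}}
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{:}{}
\KwIn{Primes $p_1,\dots,p_m\le P$, a precision $\ell$, and passes over the residues of $z$.}
\KwOut{$(k,\phi)$ such that $M_k\phi$ approximates $z$.}
$\delta\gets2^{-\ell}/(8P^2)$,\quad $\lo\gets0$,\quad $\hi\gets m$\;
\While{$\hi-\lo>1$}{
  $k\gets\lfloor(\lo+\hi)/2\rfloor$\;
  \leIf{$|\textsc{Frac}(k)|\le1/(4P)$}{$\hi\gets k$}{$\lo\gets k$}
}
\Return $(\hi,\textsc{Frac}(\hi))$\;
\BlankLine
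\Fn{$\textsc{Frac}(k)$}{
  In one pass, add the $k$ terms $a_j/p_j$ of~\eqref{eq:crt}, each truncated to $\lceil\log_2(m/\delta)\rceil$ binary places\;
  \Return the sum, reduced modulo $1$ into $[-1/2,1/2)$\;
}
\end{algorithm}

\begin{proof}
\textbf{Correctness.}
If $z=0$, every sum is exactly $0$ and we are done. Let $z\ne0$ and write $\phi_k:=\textsc{Frac}(k)$. By~\eqref{eq:crt}, for each $k\in[m]$,
\[
z/M_k=q_k+\phi_k+\eta_k\qquad\text{with } q_k\in\Z\text{ and }|\eta_k|\le\delta\le1/(8P).
\]
Say that $k$ is \emph{accepted} if $|\phi_k|\le1/(4P)$, and \emph{rejected} otherwise. Declare $k=0$ rejected.
\begin{enumerate}
\item[(a)] \emph{If $k$ is accepted, then $q_k=0$.} We have $z/M_{k-1}=q_kp_k+p_k(\phi_k+\eta_k)$, and the last term has magnitude at most $3/8$. So $\round(z/M_{k-1})=q_kp_k$, which must be $0$ because the primes are good.
\item[(b)] \emph{If $k$ is rejected, then $M_k<8P|z|$.} This is clear for $k=0$. For $k\ge1$, the bound $|\phi_k|\le1/2$ gives $|q_k+\phi_k|\ge|\phi_k|$, so $|z|/M_k\ge|\phi_k|-\delta>1/(8P)$.
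\end{enumerate}
By (b), $m$ is accepted. The search keeps $\hi$ accepted and $\lo$ rejected, so it returns an accepted $k$ for which $k-1$ is rejected. (This does not require the test to be monotone.) Applying (a) to $k$ and (b) to $k-1$ gives
\[
|M_k\phi_k-z|=M_k|\eta_k|\le PM_{k-1}\delta\le8P^2\delta|z|=2^{-\ell}|z| .
\]

\textbf{Performance.}
There are at most $\lceil\log_2m\rceil+1$ calls to \textsc{Frac}. From $z\bmod p_j$ and the list of primes, we obtain $a_j$ by at most $m$ multiplications and one inversion modulo $p_j$. Since $m\le P$, the truncated quotient and the running sum have $O(\ell+\log P)$ bits.
\end{proof}

\subsection{Linear System Solving}

Lemma~\ref{lem:lanczos} applies to $\ee_1,\dots,\ee_n$. It also applies to $\A^\top\bb$, because $\|\A^\top\bb\|\le nU\cdot\sqrt n\,U^n\le\sqrt H$. Define
\[
(z_0,z_1,\dots,z_n):=(D_\ww,\yy_\ww)\qquad\text{for }\ww=\A^\top\bb .
\]
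If $\A$ is invertible, then $z_0\ne0$ and $\A^{-1}\bb=\B^{-1}\A^\top\bb=(z_1,\dots,z_n)/z_0$. The algorithm \textsc{Solve} approximates these $n+1$ integers and divides. With $C$ a large integer constant depending only on $c$, its parameters are
\[
P:=V^C,\qquad m:=n+C+1,\qquad t:=\lceil\log_2(1/\eps)\rceil+4,\qquad \ell:=\min\{t,\ n\lceil\log_2V\rceil+2\}.
\]

\begin{algorithm}[ht]
\caption{\textsc{Solve}}
\DontPrintSemicolon
\KwIn{$\A$, $\bb$ and $\eps$ as in Theorem~\ref{thm:main}.}
\KwOut{\texttt{SINGULAR}, or an entry-wise approximation of $\A^{-1}\bb$.}
Sample independent uniform primes $p_1,\dots,p_m\in(V,P]$\;
\lIf{$\textsc{Lanczos}(\A,\ee_i,p_1)$ returns $D=0$ for some $i\in[n]$}{\Return \texttt{SINGULAR}}
Split $0,1,\dots,n$ into at most $\ell$ consecutive blocks of size at most $\lceil(n+1)/\ell\rceil$\;
\For{each block $I$, in order}{
  Run one copy of \textsc{LeadingBits} for each $z_i$ with $i\in I$. The copies share their passes: for $j=1,\dots,m$, one call $\textsc{Lanczos}(\A,\A^\top\bb,p_j)$ gives every copy its residue\;
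  \For{each $i\in I$, in order}{
    $\widehat z_i\gets\round(M_k\phi)$, where $(k,\phi)$ is the output of copy $i$\;
    If $i=0$, keep $\widehat z_0$. Otherwise print $\widehat z_i/\widehat z_0$ to $t$ significant bits and discard $\widehat z_i$\;
  }
}
\end{algorithm}

\paragraph{Success probability of \textsc{Solve}.}
Let $\mathcal E$ be the event that, for every $k\in[m]$, the prime $p_k$ divides no nonzero number in the following list:
\begin{itemize}
\item the earlier primes $p_1,\dots,p_{k-1}$;
\item $G_\ww$ and $D_\ww$, for $\ww\in\{\A^\top\bb,\ee_1,\dots,\ee_n\}$;
\item $\round(z_i/M_{k-1})$, for $0\le i\le n$.
\end{itemize}
The list has at most $4m$ members and is determined before $p_k$ is drawn. A nonzero member is a prime or has magnitude at most $H^{2n^2}=V^{2n^3}$, so it has at most $2n^3$ prime factors above $V$. By Fact~\ref{fact:primes} and a union bound, the probability that the sampling or $\mathcal E$ fails is at most
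\[
\frac1P+\frac{m\cdot4m\cdot2n^3}{\sqrt P}\le\frac{9(C+2)^2n^5}{(2n)^{2C}}\le n^{-c}
\]
when $C$ is large enough.

\paragraph{Correctness of \textsc{Solve}.}
Assume $\mathcal E$. Then the primes are distinct, every call to \textsc{Lanczos} is correct, and the primes are good for every $z_i$.

If $\A$ is singular, some $\ee_i$ lies outside the column space of $\B$. The equation $\B\yy_{\ee_i}=D_{\ee_i}\ee_i$ then forces $D_{\ee_i}=0$, and we report \texttt{SINGULAR}. If $\A$ is invertible, every $D_{\ee_i}$ is nonzero, hence nonzero modulo $p_1$, and the algorithm continues.

Since $M_m>V^{n+C+1}\ge8PH$, Lemma~\ref{lem:bits} applies to every $z_i$ and gives $|M_k\phi-z_i|\le2^{-\ell}|z_i|$. If $\ell<t$, this error is at most $2^{-\ell}H\le1/4$, so $\widehat z_i=z_i$. If $\ell=t$, we use that rounding at most doubles the distance to the integer $z_i$. In both cases
\[
|\widehat z_i-z_i|\le2^{1-t}|z_i|\le(\eps/8)|z_i| .
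\]
Truncating the quotient to $t$ significant bits also has relative error at most $2^{1-t}\le\eps/8$. So the numerator, the denominator and the truncation each change $z_i/z_0$ by a factor in $[e^{-\eps/4},e^{\eps/4}]$, which gives the required accuracy. The printed number has a $t$-bit significand and an exponent of magnitude $O(t+\log H)$, so it is an $O(\log(nU/\eps))$-bit floating point.

\paragraph{Time and space complexity of \textsc{Solve}.}
We abort if a division is undefined or if \textsc{Lanczos} exceeds $n$ rounds. Neither happens under $\mathcal E$, and with this rule the bounds below hold for all random choices. Note that $m=O(n)$, $\log P=O(\log(nU))$ and $\ell=O(n\log(nU))$.

The primes and one call to \textsc{Lanczos} occupy $O(n\log P)$ bits. The copies of \textsc{LeadingBits} in one block occupy
\[
\lceil(n+1)/\ell\rceil\cdot O(\ell+\log P)=O(n\log P+\ell)
\]
bits. The inner loop holds a constant number of integers of $O(n\log P+\ell)$ bits, since long division prints the quotient bit by bit and keeps only a remainder. The total space is $O(n\log(nU))$.

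Within a pass, each prime costs $\Otil(n^2)$ to reduce $\bb$, then $\Otil(n\cdot\nnz)$ to apply $\A^\top$ and run \textsc{Lanczos}, and then $\Otil(n)$ for each of the at most $n+1$ copies. A pass therefore costs $\Otil(n^2\cdot\nnz)$. There are at most $\ell\le t$ blocks with $O(\log m)$ passes each, for a total of $\Otil(n^2\log(1/\eps)\cdot\nnz)$. The other steps fit in this bound. Sampling costs $\Otil(n)$, the singularity test costs $\Otil(n^2\cdot\nnz)$, and each entry costs $\Otil(n^2)$ to form $M_k\phi$ and $\Otil(nt)$ to divide. This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion and Discussion}

We proved the linear-space bound of~\cite{LNY25} by computing residues and recovering leading bits as two independent steps. The second step uses no linear algebra, so it applies to other integer vectors whose residues are cheap. For example, replacing \textsc{Lanczos} by $n$ matrix-vector products gives entry-wise approximations of $\A^n\bb$ in the same time and space.

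The binary search costs a factor $O(\log n)$ in time, which $\Otil$ absorbs. Our algorithm also multiplies by $\A^\top$. This is free in Theorem~\ref{thm:main}, where $\A$ is part of the input. A separate corollary in~\cite{LNY25} assumes only an oracle for $\vv\mapsto\A\vv$, and we do not reprove that corollary here.

\end{document}
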